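# Staircase Domain Approximation for Maxwell Variational Problems at High Frequency

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We study Yee's scheme [14] for the time-harmonic Maxwell equations in a three-dimensional domain whose curved, perfectly conducting boundary is replaced by a staircase. The question is how the grid size $h$ must decrease as the frequency $\omega$ grows. Two errors compete. Numerical dispersion causes the *pollution error*, of size $\omega^3h^2$ for waves that travel a distance of order one. The staircase causes a *geometric error*: it lies within $O(h)$ of the boundary, but its normals do not converge.

Aylwin and Jerez-Hanckes [2] bound the geometric error of edge elements by the $W^{1,\infty}$-distance to the identity of a map between the approximate and exact domains. They assume discrete stability, their constants depend on $\omega$, and for a staircase this distance does not tend to zero. Chaumont-Frelet, Galkowski and Spence [6] prove frequency-explicit bounds for edge elements on exact geometries. For the Helmholtz equation and boundary approximations of degree $q\ge1$, Chaumont-Frelet and Spence [7] obtain a geometric error $\rho h^q$, where $\rho$ is the norm of the solution operator. They raise the possibility that subwavelength changes of geometry always cost less than pollution. For Yee's scheme, convergence on boxes is classical [12], and the waves created by a staircase are examined in model geometries in [5, 10]. We know of no frequency-explicit error bound for staircased curved boundaries.

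Our main results are Theorems 5.2, 5.4 and 6.1. The first shows that the scheme is stable when $\rho(\omega h)^2+\rho\,\omega^\beta h$ is small, with a relative error of at most a constant times
$$
\underbrace{\omega h+\rho(\omega h)^2}_{\text{grid}}\;+\;\underbrace{\omega^{\beta/2}h^{1/2}+\rho\,\omega^{\beta}h}_{\text{staircase}} .
$$
Here $\beta=2/3$ for arbitrary smooth walls and $\beta=1/3$ for strictly convex obstacles. The second bounds the error in the $j$-th cavity eigenfrequency by $C\omega_j^{5/3}h$, with $C$ independent of $j$. The third shows that the exponents $2/3$ and $5/3$ are attained by *every* admissible staircase of the ball. When $\rho\simeq\omega$, there are thus two different answers to our question.

- Outside a strictly convex obstacle, a small $\omega^3h^2$ suffices, and the staircase terms are then $O(\omega^{-1/6})$. A grid of $O(\omega^{9/2})$ cells is enough.
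- Inside a weakly absorbing ball, $\omega^{5/3}h$ must be small, so that the number of cells must be of order $\omega^5$. The error can stay bounded away from zero while $\omega^3h^2\to0$.

The upper bounds combine the smoothing regularization of [9, 6] with a Maxwell version of Tataru's trace estimates [13] (see also [3]). The lower bound comes from whispering gallery modes and from an inequality on a single cube, which shows that a staircase slows these modes down.

Section 2 states the problem and Section 3 introduces the scheme. Sections 4 and 5 treat the continuous and discrete problems, respectively. The ball is studied in Section 6, and conclusions follow in Section 7. Technical proofs are collected in the appendices.

## 2. General definitions and Maxwell problem statement

### 2.1 General notation

Let $D\subset\mathbb R^3$ be a bounded connected domain with smooth boundary $\Gamma$. Let $t$ be the signed distance to $\Gamma$, positive in $D$. On a fixed collar $\{|t|<t_0\}$, let $\pi(x)$ be the closest point of $\Gamma$ and $n=-\nabla t$ the outward normal.

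We write $\|\cdot\|_\Omega$ for the $L^2$-norm on a set or surface $\Omega$. The subscript is omitted for $D$ and, for discrete fields, for $\mathbb R^3$. Pairings are *bilinear*, $\langle u,v\rangle=\int_Du\cdot v$, and transposes refer to such pairings. For $\omega\ge2$, set
$$
Ju:=(u,\omega^{-1}\operatorname{curl}u),\qquad\|u\|_\omega:=\|Ju\|,\qquad\|u\|_{j,\omega}^2:=\sum_{i\le j}\omega^{-2i}|u|_{H^i(D)}^2 .
$$
Constants, including those in $\lesssim$ and $\simeq$, depend only on $D$, $t_0$ and the numbers $c_0,L,L'$ introduced below.

### 2.2 Functional spaces

Let $V:=H_0(\operatorname{curl};D)$, whose elements are extended by zero to $\mathbb R^3$. Let $Z\subset V$ be the kernel of the curl, and $P$ the $L^2$-orthogonal projection onto $Z^\perp$. This space has a real orthonormal basis of cavity modes $e_j\in V$, with $\operatorname{curl}\operatorname{curl}e_j=\omega_j^2e_j$ and $0<\omega_1\le\omega_2\le\cdots$ [11]. We choose the unit of length so that $\omega_1\ge2$. If $u\times n=0$ or $u\cdot n=0$ on $\Gamma$, then [1, Cor. 2.15]
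$$
\|u\|_{H^j}\lesssim\|u\|+\|\operatorname{curl}u\|_{H^{j-1}}+\|\operatorname{div}u\|_{H^{j-1}},\qquad j\ge1. \tag{2.1}
$$

### 2.3 Maxwell variational problems

**Assumption 2.1 (Materials).** The functions $\varepsilon,\mu:\mathbb R^3\to\mathbb C$ are smooth, have $C^5$-norms at most $1/c_0$, and are locally constant on the collar. Their real parts are at least $c_0>0$ and their imaginary parts are nonnegative. They may depend on $\omega$.

**Problem 2.2 (Continuous variational problem).** Given $f\in L^2(D)^3$, find $E\in V$ such that
$$
\Phi(E,v):=\omega^{-2}\langle\mu^{-1}\operatorname{curl}E,\operatorname{curl}v\rangle-\langle\varepsilon E,v\rangle=\langle f,v\rangle\qquad\forall v\in V .
$$

If $u$ is a solution with datum $f$ and $w=\omega^{-1}\operatorname{curl}u$, then
$$
\operatorname{curl}(\mu^{-1}w)=\omega(\varepsilon u+f),\quad\operatorname{div}(\varepsilon u)=-\operatorname{div}f,\quad\operatorname{div}w=0,\quad w\cdot n|_\Gamma=0. \tag{2.2}
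$$
Testing with $\bar u$ and then iterating (2.1) gives
$$
\|Ju\|_{j,\omega}\lesssim\|u\|+\|f\|_{j,\omega},\qquad0\le j\le3. \tag{2.3}
$$

**Assumption 2.3 (Wellposedness).** The number $\rho\ge\omega$ is such that $\|u\|\le\rho\|f\|_{2,\omega}$ for every solution $u$ with datum $f\in H^2(D)^3$.

One may take for $\rho$ the larger of $\omega$ and the $L^2$-norm of the solution operator.

**Definition 2.4.** We set $\beta:=1/3$ if each component of $\Gamma$ is of one of the following types, and $\beta:=2/3$ otherwise.

- *Convex:* it bounds an obstacle disjoint from $D$ with strictly positive principal curvatures, and $|\varepsilon\mu-1|\le1/(c_0\omega)$ on it.
- *Absorbing:* $\operatorname{Im}(\varepsilon\mu)\ge c_0$ on it.

The model case with $\beta=1/3$ is scattering by a convex body surrounded by an absorbing layer. Appendix C verifies that $\rho$ then has its smallest size.

**Proposition 2.5.** *Let $D=B\setminus\overline O$, where $O$ is a smooth convex body with strictly positive principal curvatures and $B\supset\overline O$ is a ball. Let $\varepsilon=\mu=1+i\eta$, where $\eta\ge0$ is a fixed smooth function, zero near $\overline O$ and a positive constant near $\partial B$. Then Assumption 2.3 holds with $\rho=C\omega$ for all large $\omega$, where $C$ depends on $D$ and $\eta$.*

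## 3. Curl-conforming finite elements on staircase domains

### 3.1 Yee's scheme

Consider the nodes, edges and cubes $K$ of the grid $h\mathbb Z^3$. Throughout,
$$
\alpha:=\omega h,\qquad\theta:=(\omega^\beta h)^{1/2},
$$
and $\alpha$ is small. A *staircase* is a set of edges declared to be *conducting*. Their endpoints are the conducting nodes.

**Assumption 3.1 (Staircase).** There are fixed integers $L,L'\ge2$ such that:

(a) an edge is conducting if it meets $\{t<-Lh\}$, and is not conducting if it meets $\{t>Lh\}$;

(b) every conducting node is joined to a node in $\{t<-Lh\}$ by a path of at most $L'$ conducting edges.

The usual rules qualify. One may take all edges of the cubes whose centres lie outside $D$, or all edges whose midpoints do. For (b), walk in the coordinate direction closest to $n$.

Let $X_h\subset H(\operatorname{curl};\mathbb R^3)$ be the lowest-order Nédélec space on the cubes, with zero degrees of freedom on conducting edges. Let $Z_h$ be its curl-free subspace. Let $Q_K$ be the vertex quadrature rule on $K$, and set $(u,v)_h:=\sum_KQ_K(u\cdot v)$ and $\|v\|_h^2:=(v,\bar v)_h$. On discrete fields and their curls, $\|\cdot\|_h\simeq\|\cdot\|$.

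**Problem 3.2 (Staircased Yee scheme).** Find $E_h\in X_h$ such that
$$
\Phi_h(E_h,v):=\omega^{-2}(\mu^{-1}\operatorname{curl}E_h,\operatorname{curl}v)_h-(\varepsilon E_h,v)_h=\langle f,v\rangle\qquad\forall v\in X_h .
$$

The edge and face mass matrices are diagonal, and these are Yee's difference equations (cf. [8]).

### 3.2 Pull-back and interpolation

Set $\tau:=(L+2)h$ and $D^+:=\{t>-\tau\}$, so that $X_h\subset H_0(\operatorname{curl};D^+)$. Cubes contained in $\{t>\tau\}$ are called *interior*. The other cubes that meet $D^+$ form the layer $\mathcal L$.

Let $T:D\to D^+$ be the identity for $t\ge\tau$, and elsewhere the stretching $t\mapsto2t-\tau$ along normals. This map is uniformly bi-Lipschitz. Hence the pull-back $\Psi v:=\mathrm dT^\top(v\circ T)$ is a uniformly bounded isomorphism from $H_0(\operatorname{curl};D^+)$ onto $V$, and between the $L^2$ spaces [2, 11]. It preserves curl-free fields. Moreover, $\Psi v=v$ on interior cubes, and $\|J\Psi v\|_{\mathcal L\cap D}\simeq\|Jv\|_{\mathcal L}$.

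Let $I$ be the canonical edge interpolation. We modify it near $\Gamma$. Give each node the height $\sigma(x):=t(x)$ if $t(x)>\tau$, and $\sigma(x):=0$ otherwise. To an edge $x_s=(1-s)x_0+sx_1$ attach a curve $\gamma$. If both heights are positive, $\gamma$ is the edge itself. For any other edge in the collar, it is
$$
\gamma(s):=\pi(x_s)-\big((1-s)\sigma(x_0)+s\sigma(x_1)\big)\,n(x_s). \tag{3.1}
$$
For $u\in V\cap H^3(D)^3$, let $\Pi u$ have the degrees of freedom $\int_\gamma u\cdot\mathrm dx$, and zero on all remaining edges. The curve of a conducting edge lies in $\Gamma$, so $\Pi u\in X_h$. Finally, set
$$
[u]:=h^{1/2}\|Ju\|_\Gamma+\alpha\|u\|_{3,\omega},\qquad d(v,v'):=\Phi_h(v,v')-\Phi(\Psi v,\Psi v').
$$
The next two lemmas are proved in Appendix A.

**Lemma 3.3.** *For $u,u'\in V\cap H^3(D)^3$ and $v\in X_h$,*
$$
\|u-\Psi\Pi u\|_\omega+\|Ju\|_{\mathcal L}+\|J\Pi u\|_{\mathcal L}\lesssim[u],
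$$
$$
|d(\Pi u,v)|\lesssim[u]\,\|v\|_\omega,\qquad|d(\Pi u,\Pi u')|\lesssim[u]\,[u'] .
$$

**Lemma 3.4.** *For $v\in X_h$, one has $\operatorname{dist}_{L^2}(v,Z_h)\lesssim\|P\Psi v\|+h\|\operatorname{curl}v\|$.*

## 4. Variational problems at high frequency: continuous problem

### 4.1 Boundary traces

By Lemma 3.3, the cost of the staircase is governed by the trace of $Ju$. The elementary bound on $\|Ju\|_\Gamma^2$ loses a factor $\omega$. The following improvement is proved in Appendix B.

**Proposition 4.1.** *Every solution $u$ of Problem 2.2 with datum $f\in H^2(D)^3$ satisfies*
$$
\|Ju\|_\Gamma^2\lesssim\omega s^{1/2}\big(\|u\|^2+s^{-2}\|f\|_{2,\omega}^2\big),\qquad\omega^{-2/3}\le s\le1, \tag{4.1}
$$
$$
\|Ju\|_\Gamma^2\lesssim(\omega^\beta+\omega^{4/3}s)\big(\|u\|^2+s^{-2}\|f\|_{2,\omega}^2\big),\qquad\omega^{-1}\le s\le1. \tag{4.2}
$$

### 4.2 A regularized problem

As in [9, 6], we add a smoothing term to the forms. Let $S$ be the $L^2$-orthogonal projection onto $Y:=\operatorname{span}\{e_j:\omega_j\le\Lambda\omega\}$. By (2.1), $\|y\|_{3,\omega}\lesssim\|y\|$ on $Y$ once $\Lambda$ is fixed. Set
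$$
\Phi^\sharp(u,v):=\Phi(u,v)+M\langle Su,Sv\rangle,\qquad\Phi_h^\sharp(u,v):=\Phi_h(u,v)+M\langle S\Psi u,S\Psi v\rangle .
$$

**Lemma 4.2.** *There are constants $\Lambda\ge2$, $M\ge3$ and $\alpha_0>0$ such that $\Phi^\sharp$ on $V$, and $\Phi_h^\sharp$ on $X_h$ for $\alpha\le\alpha_0$, satisfy uniform inf-sup conditions in $\|\cdot\|_\omega$.*

*Proof.* Take $u\in X_h$ and let $\delta:=\operatorname{dist}_{L^2}(u,Z_h)$. By the Lax–Milgram lemma, $u=u_0+z$ and $\bar u=u_1+z_1$, where $z,z_1\in Z_h$ and $u_0,u_1$ are orthogonal to $Z_h$ for $(\varepsilon\,\cdot,\cdot)_h$. Moreover, $\|u_0\|+\|u_1\|\lesssim\delta$. The field $v:=u_1-\bar z$ has $\|v\|_\omega\lesssim\|u\|_\omega$. Since $S\Psi$ vanishes on $Z_h$,
$$
\operatorname{Re}\Phi_h^\sharp(u,v)\ge c\,\omega^{-2}\|\operatorname{curl}u\|^2+c\|z\|^2+M\|S\Psi u\|^2-C\delta^2 .
$$
Lemma 3.4 and the definition of $S$ give
$$
\delta^2\lesssim\|S\Psi u\|^2+(\Lambda^{-2}+\alpha^2)\,\omega^{-2}\|\operatorname{curl}u\|^2 .
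$$
None of these constants depends on $\Lambda$ or $M$. For $\Lambda,M$ large and $\alpha_0$ small, we get $\operatorname{Re}\Phi_h^\sharp(u,v)\gtrsim\|u\|_\omega^2$, which suffices because the form is symmetric. The same proof applies on $V$, where $\delta=\|Pu\|$. ∎

Let $R:L^2(D)^3\to V$ be the solution operator of $\Phi^\sharp$. On $Y$, define
$$
A:=\mathrm{Id}-MSR,\qquad Wy:=h^{1/2}(JRy)|_\Gamma,
$$
together with the dual pair of norms
$$
|y|_+:=\alpha\|y\|+\|Wy\|_\Gamma,\qquad|y|_-:=\sup_{y'\in Y\setminus\{0\}}\frac{|\langle y,y'\rangle|}{|y'|_+}.
$$
The operator $A$ is bounded and symmetric, and $Ry$ solves Problem 2.2 with datum $Ay$. Thus (2.3) gives $[Ry]\lesssim|y|_+$.

The next lemma estimates the solution operator when both source and observation are concentrated at the wall.

**Lemma 4.3.** *Under Assumptions 2.1 and 2.3, $G:=A^{-1}$ exists and Problem 2.2 is uniquely solvable. With $\kappa:=\rho(\alpha^2+\theta^2)+h\omega^{4/3}\log\omega$,*
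$$
\|Gy\|\lesssim\rho(\alpha+\theta)|y|_-,\qquad|Gy|_+\lesssim\kappa\,|y|_- .
$$

*Proof.* The identity $y=Ay+MSRy$ and Assumption 2.3 give $\|y\|\lesssim\rho\|Ay\|$, so $\|G\|\lesssim\rho$. The solution of Problem 2.2 is $R(f+MGSRf)$.

The signs of $\operatorname{Im}\varepsilon$ and $\operatorname{Im}\mu$ imply $\operatorname{Im}\Phi^\sharp(u,\bar u)\le0$, and hence $\operatorname{Im}\langle Ay,\bar y\rangle\le0$. Therefore $G_s:=(A-is)^{-1}$ satisfies $\|G_s\|\le1/s$ and $\|AG_s\|\le2$ for $s>0$. By (4.2),
$$
\|Wy\|_\Gamma^2\lesssim h(\omega^\beta+\omega^{4/3}s)\big(\|y\|^2+s^{-2}\|Ay\|^2\big),\qquad\omega^{-1}\le s\le1 .
$$
Since $\rho\ge\omega$, it follows that
$$
\|WG\|\lesssim\rho\theta,\qquad\|WG_s\|^2\lesssim h(\omega^\beta+\omega^{4/3}s)s^{-2},\qquad\|W\|^2\lesssim h\omega^{4/3}.
$$
Put $s_j:=2^j/\omega$ for $0\le j\le m$, where $1/2<s_m\le1$. The resolvent identity yields
$$
G=G_{s_m}-is_0GG_{s_0}-i\sum_{j<m}s_jG_{s_j}G_{s_{j+1}} .
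$$
All factors are symmetric, so
$$
\|WGW^\top\|\lesssim\rho\theta^2+h\sum_{j\le m}\big(\omega^\beta s_j^{-1}+\omega^{4/3}\big)\lesssim\rho\theta^2+h\omega^{4/3}\log\omega .
$$
By duality, every $y$ with $|y|_-\le1$ can be written as $\alpha y_1+W^\top g$ with $\|y_1\|\le1$ and $\|g\|_\Gamma\le1$. The bounds on $G$, $WG$ and $WGW^\top$ now give both claims. ∎

## 5. Variational problems at high frequency: discrete problem

### 5.1 Convergence of the fields

For $u\in V$, define $\mathcal Pu\in X_h$ by $\Phi_h^\sharp(\mathcal Pu,v)=\Phi^\sharp(u,\Psi v)$ for all $v\in X_h$. Let $R_h:=\mathcal PR$, and define on $Y$
$$
A_h:=\mathrm{Id}-MS\Psi R_h,\qquad F:=A_h-A .
$$

**Lemma 5.1.** *Let $\alpha\le\alpha_0$. For $u,u'\in V\cap H^3(D)^3$,*
$$
\|u-\Psi\mathcal Pu\|_\omega+\|J\mathcal Pu\|_{\mathcal L}\lesssim[u],\qquad|\Phi^\sharp(u-\Psi\mathcal Pu,u')|\lesssim[u]\,[u'] .
$$
*In particular, $|Fy|_-\lesssim|y|_+$.*

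*Proof.* We have $\Phi_h^\sharp(\mathcal Pu-\Pi u,v)=\Phi^\sharp(u-\Psi\Pi u,\Psi v)-d(\Pi u,v)$. Lemmas 3.3 and 4.2 give $\|\mathcal Pu-\Pi u\|_\omega\lesssim[u]$, and with it the first estimate. The second follows from
$$
\Phi^\sharp(u-\Psi\mathcal Pu,u')=\Phi^\sharp(u-\Psi\mathcal Pu,u'-\Psi\Pi u')+d(\mathcal Pu-\Pi u,\Pi u')+d(\Pi u,\Pi u').
$$
For $u=Ry$ and $u'=Ry'$, the left-hand side equals $M^{-1}\langle Fy,y'\rangle$. ∎

**Theorem 5.2.** *Let Assumptions 2.1, 2.3 and 3.1 hold. There are constants $c,C>0$ with the following property. If*
$$
\rho\big((\omega h)^2+\omega^\beta h\big)\le c, \tag{5.1}
$$
*then Problem 3.2 is uniquely solvable, and $\|E_h\|_\omega\le C\rho\|f\|$. If moreover $f\in H^3(D)^3$, then*
$$
\|E-E_h\|_\omega\le C\Big(\omega h+\rho(\omega h)^2+\omega^{\beta/2}h^{1/2}+\rho\,\omega^\beta h\Big)\,\mathcal N,
$$
*where $\mathcal N:=\|E\|+\omega\|f\|_{3,\omega}$ and the error is measured on $\mathbb R^3$.*

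Data obtained by cutting off a unit incident plane wave have $\|f\|_{3,\omega}=O(\omega^{-1})$, so for scattering problems this is a relative error bound.

*Proof.* Let $E_h$ be a discrete solution. Put $r(v):=\langle f,v-\Psi v\rangle$. The elementary trace inequality gives $\|f\|_{\mathcal L\cap D}\lesssim\alpha^{1/2}\|f\|_{1,\omega}$, whence
$$
|r(v)|\lesssim\omega^{-1/2}\theta\,\mathcal N\,\|Jv\|_{\mathcal L}. \tag{5.2}
$$
Define $r_h\in X_h$ by $\Phi_h^\sharp(r_h,\cdot)=r$, and let $y:=S(E-\Psi E_h)$. Comparing the two problems, we find
$$
E_h=\mathcal PE-MR_hy+r_h. \tag{5.3}
$$
Applying $S\Psi$ gives $A_hy=b$, that is,
$$
y=G(b-Fy),\qquad b:=S(E-\Psi\mathcal PE-\Psi r_h). \tag{5.4}
$$

By (2.3) and (4.2) with $s=1/\omega$, we have $[E]\lesssim(\alpha+\theta)\mathcal N$. Also,
$$
\langle b,y'\rangle=\Phi^\sharp(E-\Psi\mathcal PE,Ry')-r(R_hy'),
$$
so Lemma 5.1 and (5.2) give $|b|_-\lesssim(\alpha+\theta)\mathcal N$.

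Condition (5.1) implies $h\le c^{1/2}\omega^{-3/2}$, and hence $\kappa\lesssim c^{1/2}$. By (5.4) and Lemmas 4.3 and 5.1, $|y|_+\lesssim\kappa(|b|_-+|y|_+)$. For small $c$ we conclude that
$$
|y|_+\lesssim\kappa|b|_-,\qquad\|y\|\lesssim\rho(\alpha+\theta)^2\mathcal N. \tag{5.5}
$$
Now (5.3) bounds $\|E-\Psi E_h\|_\omega$ as claimed. The fields $E_h$ and $\Psi E_h$ differ only on $\mathcal L$, where $\|JE_h\|_{\mathcal L}\lesssim\|E-\Psi E_h\|_\omega+[E]$. This proves the error bound. The case $f=0$ gives uniqueness, and thus existence.

For stability, let $A_hy=b$ with arbitrary $b\in Y$. Transposing the first bound of Lemma 4.3 gives $|Gb|_+\lesssim\rho(\alpha+\theta)\|b\|$. After absorption, the same bound holds for $|y|_+$. Thus $\|y\|\lesssim(\rho+\rho^2(\alpha+\theta)^2)\|b\|\lesssim\rho\|b\|$. Finally, $E_h=x+MR_hA_h^{-1}S\Psi x$, where $\Phi_h^\sharp(x,\cdot)=\langle f,\cdot\rangle$. ∎

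**Corollary 5.3.** *In the setting of Proposition 2.5, let $\omega$ be large and $\omega^3h^2$ small. Then, for every staircase satisfying Assumption 3.1,*
$$
\|E-E_h\|_\omega\le C\big(\omega^3h^2+\omega^{4/3}h+\omega^{1/6}h^{1/2}\big)\mathcal N\le C'\big(\omega^3h^2+\omega^{-1/6}\big)\mathcal N .
$$

### 5.2 Convergence of the eigenfrequencies

Let $\omega_{1,h}^2\le\omega_{2,h}^2\le\cdots$ be the positive eigenvalues of $\|\operatorname{curl}v\|_h^2/\|v\|_h^2$ on $X_h$. Both spectra are counted with multiplicity, and no spectral gap is assumed.

**Theorem 5.4.** *Under Assumption 3.1, there are $c,C>0$ such that*
$$
|\omega_{j,h}-\omega_j|\le C\,\omega_j^{5/3}h\qquad\text{for every }j\text{ with }\omega_j^{4/3}h\le c .
$$

*Proof.* Take $\omega=\omega_j$, $\mu=1$, a constant $\varepsilon\in[\frac12,\frac32]$, and $\theta^2=\omega^{2/3}h$. Then
$$
Re_i=\frac{e_i}{M+s_i},\qquad Ae_i=\frac{s_i}{M+s_i}\,e_i,\qquad s_i:=\frac{\omega_i^2}{\omega^2}-\varepsilon. \tag{5.6}
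$$

We count eigenvalues by the Birman–Schwinger principle. Let $Z_h^\perp$ be the complement of $Z_h$ for $(\cdot,\cdot)_h$. By the proof of Lemma 4.2, $\Phi_h^\sharp(v,\bar v)$ is positive definite on $Z_h^\perp$, and $R_h$ maps $Y$ into this space. The negative index of $\Phi_h$ on $Z_h^\perp$ is therefore the number of eigenvalues above $1$ of $MR_hS\Psi$, or equivalently of $MS\Psi R_h$. Hence
$$
\#\{i:\omega_{i,h}^2<\varepsilon\omega^2\}=\operatorname{ind}A_h, \tag{5.7}
$$
where $\operatorname{ind}$ counts negative eigenvalues.

Split $y=\sum y_ie_i\in Y$ into dyadic blocks $y^{(s)}$, $\omega^{-2/3}\le s\le1$, on which $|s_i|+\omega^{-2/3}\simeq s$. By (4.1), $\|Wy^{(s)}\|_\Gamma^2\lesssim h\omega s^{1/2}\|y^{(s)}\|^2$. Since $\sum_ss^{-1/2}\lesssim\omega^{1/3}$, the Cauchy–Schwarz inequality gives
$$
\|Wy\|_\Gamma^2\lesssim\sum_i\big(\theta^2+h\omega^{4/3}|s_i|\big)|y_i|^2 .
$$
For small $c$ we have $\alpha\le\theta$, and Lemma 5.1 yields
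$$
|\langle Fy,\bar y\rangle|\le\sum_i\frac{C_1\theta^2+|s_i|/2}{M+s_i}\,|y_i|^2 .
$$
Comparison with (5.6) shows that
$$
\#\{i:s_i<-2C_1\theta^2\}\le\operatorname{ind}A_h\le\#\{i:s_i<2C_1\theta^2\}.
$$
The index is thus at least $j$ for $\varepsilon=1+3C_1\theta^2$, and at most $j-1$ for $\varepsilon=1-3C_1\theta^2$. By (5.7), $|\omega_{j,h}^2/\omega_j^2-1|\le3C_1\theta^2$. ∎

## 6. Lower bounds on the unit ball

In this section $D$ is the unit ball, $\mu=1$ and $\theta^2=\omega^{2/3}h$.

**Theorem 6.1.** *There are $c,c'>0$ and an unbounded sequence of eigenfrequencies $\omega=\omega_j$ such that the following holds for every staircase satisfying Assumption 3.1.*

(a) *Let $\rho\ge\omega$ and $\varepsilon=1+i/\rho$, so that Assumption 2.3 holds with this $\rho$. There is a datum with $\mathcal N\simeq\|E\|=1$ such that*
$$
\|E-E_h\|_D\ge c\,\rho\,\omega^{2/3}h\qquad\text{whenever }\rho\,\omega^{2/3}h\le c' .
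$$

(b) *For all sufficiently small $h$, one has $\omega_j-\omega_{j,h}\ge c\,\omega_j^{5/3}h$.*

### 6.1 Whispering gallery modes

Let $k(x):=3^{-1/2}(1,1,1)\times x$ generate the rotations about a diagonal of the grid. In spherical coordinates about this axis, let $\mathcal Y$ be the $L^2(\Gamma)$-normalized multiple of $\sin^l\vartheta\,e^{il\phi}$, and put $\lambda:=l(l+1)$. As $l\to\infty$, $|\mathcal Y|^2$ concentrates uniformly along the equator, where $|k|=1$. Also, $\|\nabla_\Gamma\mathcal Y-ilk\mathcal Y\|_\Gamma=o(l)$.

Let $\omega^2$ be the lowest eigenvalue of
$$
-\psi''+\lambda r^{-2}\psi=\omega^2\psi\ \text{ on }(0,1),\qquad\psi(0)=\psi'(1)=0,\qquad\textstyle\int_0^1\psi^2=1 .
$$
A trial function supported in $[1-l^{-2/3},1]$ gives $0<\omega^2-\lambda\lesssim l^{4/3}$. Integrating the identity
$$
\big(r\psi'^2+r(\omega^2-\lambda r^{-2})\psi^2-\psi\psi'\big)'=2\omega^2\psi^2
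$$
gives $\psi(1)^2=2\omega^2/(\omega^2-\lambda)\gtrsim\omega^{2/3}$.

With $\hat x=x/r$ and $\mathcal Y$ evaluated at $\hat x$, consider the transverse magnetic mode
$$
w:=\frac{\psi}{r\sqrt\lambda}\,\hat x\times\nabla_\Gamma\mathcal Y,\qquad e:=\omega^{-1}\operatorname{curl}w=-\frac{\sqrt\lambda\,\psi}{\omega r^2}\,\mathcal Y\hat x-\frac{\psi'}{\omega r\sqrt\lambda}\,\nabla_\Gamma\mathcal Y .
$$
Then $e\in Y$, $Je=(e,w)$ and $\|e\|=\|w\|=1$. On $\Gamma$ we have $e=-gn$, where $g$ is a multiple of $\mathcal Y$, and
$$
\|g\|_\Gamma^2\simeq\omega^{2/3},\qquad\|w+ie\times k\|_\Gamma^2+\int_\Gamma\big||e|^2-|w|^2\big|=o(\omega^{2/3}). \tag{6.1}
$$
The upper bound on $g$ comes from (4.1).

From now on, $o(\cdot)$ refers to $l\to\infty$, uniformly in the staircase and in $h\le\omega^{-3/2}$. In this range $\alpha=o(\theta)$ and $[e]\lesssim\theta$.

### 6.2 An inequality on cubes

Let $\lambda_z$ be the trilinear hat function of the node $z$, and define the discrete charge $c_z(v):=(v,\nabla\lambda_z)_h$. It vanishes on constant fields. For discrete $v$, one has $|c_z(v)|^2\lesssim h\sum_{K\ni z}\|v\|_K^2$.

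**Lemma 6.2.** *Let $k\in\mathbb R^3$ be constant with $|k|\le1$, and let $p$ be continuous and piecewise trilinear. Then*
$$
q_K(p;k):=Q_K\big(|\nabla p|^2-|\operatorname{curl}I(kp)|^2\big)\ge0 .
$$
*If $\min_i|k_i|\ge1/4$, then $|c_z(\nabla p)|^2\lesssim h\sum_{K\ni z}q_K(p;k)$.*

*Proof.* In coordinates $\xi\in[-1,1]^3$ on $K$, write
$$
p=p_0+\tfrac h2\big(a\cdot\xi+b_1\xi_2\xi_3+b_2\xi_3\xi_1+b_3\xi_1\xi_2+b_0\xi_1\xi_2\xi_3\big).
$$
Then $h^{-3}Q_K(|\nabla p|^2)=|a|^2+2\sum_{i=1}^3|b_i|^2+3|b_0|^2$. The normal components of $\operatorname{curl}I(kp)$ are the face means of $\nabla p\times k$. On $\xi_3=\pm1$, for instance, they are $k_2(a_1\pm b_2)-k_1(a_2\pm b_1)$. Hence
$$
h^{-3}Q_K\big(|\operatorname{curl}I(kp)|^2\big)=|a\times k|^2+\sum_{1\le i<j\le3}|k_ib_i-k_jb_j|^2 .
$$
Each term of the sum is at most $(k_i^2+k_j^2)(|b_i|^2+|b_j|^2)$. Therefore
$$
h^{-3}q_K\ge|k\cdot a|^2+\sum_{i=1}^3(1-k_i^2)|b_i|^2+3|b_0|^2\ge0 .
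$$
If $\min|k_i|\ge1/4$, the right-hand side controls $k\cdot a$ and all the $b_i$. Across a face, continuity of $p$ bounds the tangential jumps of $a$ by the $b_i$ of the two cubes. The bound on $k\cdot a$ then controls the normal jump. So, on the eight cubes around $z$, the squared $L^2$-distance from $\nabla p$ to a constant is $\lesssim\sum_{K\ni z}q_K$. ∎

### 6.3 A slow discrete wave

**Proposition 6.3.** *There is $c_1>0$ such that, for large $l$ and $h\le\omega^{-3/2}$, some $v\in X_h$ satisfies*
$$
\omega^{-2}\|\operatorname{curl}v\|_h^2-\min_{z\in Z_h}\|v-z\|_h^2\le-c_1\theta^2,\qquad\|S\Psi v-e\|=o(\theta).
$$

*Proof.* We correct $\Pi e$ by the electrostatic field of the staircase, and then build a magnetic correction from the same potential. A large integer $N$ will be fixed at the end. Terms $o(\cdot)$ and $O_N(\cdot)$ may depend on $N$; other constants do not. Let $\mathcal L_N$ be the union of the cubes meeting $\{-\tau<t<N\tau\}$.

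*Step 1: the electric correction.* The conducting edges form a connected graph. Thus $Z_h$ consists of the gradients of piecewise trilinear functions that vanish at conducting nodes. Let $e_*=\Pi e+\nabla\varphi_*$ be the projection of $\Pi e$ onto $Z_h^\perp$. With $\varepsilon=1$ we have $\Phi(e,\cdot)=0$, so for $z\in Z_h$,
$$
-(\Pi e,z)_h=d(\Pi e,z)+\Phi(\Psi\Pi e-e,\Psi z).
$$
Lemma 3.3 gives $\|\nabla\varphi_*\|+\|e_*-e\|\lesssim\theta$.

Let $\chi$ equal $1$ for $t+\tau\le3\tau$, equal $0$ for $t+\tau\ge N\tau$, and be affine in $\log(t+\tau)$ in between. Let $\varphi$ have the nodal values $\chi\varphi_*$; it is supported in $\mathcal L_N$. The product rule for differences and Hardy's inequality $\|\varphi_*/(t+\tau)\|_{D^+}\lesssim\|\nabla\varphi_*\|$ give
$$
\|\nabla\varphi\|_h\le(1+C/\log N)\|\nabla\varphi_*\|_h .
$$
The function $\varphi':=\varphi-\varphi_*$ vanishes on $\mathcal L$, and $\operatorname{div}e=0$. By (A.2) and (A.4), $(\nabla\varphi_*,\nabla\bar\varphi')_h=-(\Pi e,\nabla\bar\varphi')_h=O(\alpha\theta)$. Expanding $\|\nabla\varphi\|_h^2$, we obtain
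$$
\|\nabla\varphi'\|_h^2\le C\theta^2/\log N+o(\theta^2). \tag{6.2}
$$

*Step 2: the trial field.* Set
$$
v:=\Pi e+\nabla\varphi-i\omega I(k\varphi).
$$
It belongs to $X_h$, because $\varphi$ vanishes on conducting edges. The last term is supported in $\mathcal L_N$ and has norm $O_N(\alpha\theta)$, while $\|e_*\|_{\mathcal L_N}=O_N(\theta)$ by (A.1). Therefore
$$
\min_{z\in Z_h}\|v-z\|_h^2\ge\|e_*\|_h^2-o(\theta^2)=\|\Pi e+\nabla\varphi\|_h^2-\|\nabla\varphi'\|_h^2-o(\theta^2). \tag{6.3}
$$
The field $\Psi v-e$ has norm $O_N(\theta)$ on $\mathcal L_N$ and $O(\alpha)$ elsewhere. Fields $y\in Y$ satisfy $\|y\|_{\mathcal L_N}=O_N(\alpha^{1/2})\|y\|$. Hence $\|S\Psi v-e\|=o(\theta)$.

It remains to bound from below the sum of
$$
\delta_K:=Q_K\big(|\Pi e+\nabla\varphi|^2-\omega^{-2}|\operatorname{curl}v|^2\big).
$$
Outside $\mathcal L_N$ we have $v=Ie$. By (A.3) and $\|e\|=\|w\|$, these cubes contribute
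$$
-\int_{\mathcal L_N\cap D}\big(|e|^2-|w|^2\big)+O(\alpha^2).
$$
This is $o(\theta^2)$ by (6.1) and (A.1).

*Step 3: freezing coefficients.* Let $z$ be a vertex of a cube $K\subset\mathcal L_N$. Write $g_z,k_z,\nu_z$ for the values of $g,k,-n$ at $\pi(z)$. Let $\sigma_h$ interpolate the nodal heights $\sigma$, and put $p_z:=g_z\sigma_h+\varphi$. The curve attached to an edge of $K$ satisfies
$$
\nu_z\cdot(\gamma(s)-\pi(z))=\sigma_h(x_s)+O_N(h^2),\qquad k_z\cdot\gamma'(s)=k_z\cdot(x_1-x_0)+O_N(h^2).
$$
Thus $\int_\gamma\nu_z\cdot\mathrm dx$ is the degree of freedom of $\nabla\sigma_h$, up to $O_N(h^2)$. Next, $\nu_z\times k_z$ is the curl of $(\nu_z\cdot(x-\pi(z)))k_z$. By Stokes' theorem, its flux through the loop formed by the four curves of a face equals the flux of $\operatorname{curl}I(k_z\sigma_h)$ through that face, up to $O_N(h^3)$.

The degrees of freedom of $\Pi e$ and $\omega^{-1}\operatorname{curl}\Pi e$ are the corresponding line integrals of $e$ and fluxes of $w$. In them, replace $e$ by $g_z\nu_z$ and $w$ by $-ig_z\nu_z\times k_z$. The cost is controlled by (6.1) and (A.1). Replacing $k$ by $k_z$ in $\operatorname{curl}I(k\varphi)$ costs $O_N(\|\varphi\|_K)$. Consequently,
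$$
\sum_{K\subset\mathcal L_N}\sum_{z\in K}\Big(\|\Pi e+\nabla\varphi-\nabla p_z\|_K^2+\|\omega^{-1}\operatorname{curl}v+i\operatorname{curl}I(k_zp_z)\|_K^2\Big)=o(\theta^2). \tag{6.4}
$$
All these fields have norm $O_N(\theta)$ on $\mathcal L_N$. Hence
$$
\sum_K\delta_K=\frac18\sum_{K\subset\mathcal L_N}\sum_{z\in K}q_K(p_z;k_z)+o(\theta^2). \tag{6.5}
$$

*Step 4: Gauss's law.* At one point of the equator, $k=(1,1,-2)/\sqrt6$. Fix a smooth $m\ge0$ on $\Gamma$ that is positive at this point and supported where $\min_i|k_i|>1/4$. Set $\zeta:=((m\bar g)\circ\pi)\,\chi_0(\omega t)$, where $\chi_0\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. Let $\zeta_h$ be its nodal interpolant. Since $\|\zeta\|_{H^j(\mathbb R^3)}\lesssim\omega^{j-1/2}\|g\|_\Gamma$ for $j\le3$,
$$
\sum_z\zeta(z)c_z(e_*)=(e_*,\nabla\zeta_h)_h=\int_De\cdot\nabla\zeta+O\big(\theta\omega^{1/2}\|g\|_\Gamma\big)=-\int_\Gamma m|g|^2+o(\|g\|_\Gamma^2).
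$$

Let $\mathcal C$ be the set of nodes that contribute to the sum. As $e_*\in Z_h^\perp$, they are conducting. They also lie on a nonconducting edge, so $|t|\le Lh$ on $\mathcal C$. Thus $\sum_{\mathcal C}|\zeta(z)|^2\lesssim h^{-2}\|g\|_\Gamma^2$ by (A.1). Since $\int_\Gamma m|g|^2\gtrsim\|g\|_\Gamma^2$, the Cauchy–Schwarz inequality gives
$$
h^{-1}\sum_{z\in\mathcal C}|c_z(e_*)|^2\gtrsim h\|g\|_\Gamma^2\simeq\theta^2 .
$$
By (6.2) and (6.4), we may replace $e_*$ by $\nabla p_z$ here, at the cost of $C\theta^2/\log N+o(\theta^2)$. Lemma 6.2 and (6.5) then yield
$$
\sum_K\delta_K\ge(c-C/\log N)\,\theta^2-o(\theta^2).
$$
Combine this with (6.2) and (6.3), and fix $N$ large. ∎

*Proof of Theorem 6.1.* We indicate the dependence of $F$ on a constant $\varepsilon$. First let $\varepsilon=1$. Apply the Cauchy–Schwarz inequality for $\Phi_h^\sharp$ on $Z_h^\perp$ to $R_he$ and to the projection of the field $v$ of Proposition 6.3. This gives
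$$
|\langle\Psi v,\bar e\rangle|^2\le\langle\Psi R_he,\bar e\rangle\big(M\|S\Psi v\|^2-c_1\theta^2\big).
$$
Here $\|S\Psi v\|^2=|\langle\Psi v,\bar e\rangle|^2+o(\theta^2)$ and $\langle\Psi v,\bar e\rangle\to1$. Since $Ae=0$, we obtain, for large $l$,
$$
\langle F(1)e,\bar e\rangle=1-M\langle\Psi R_he,\bar e\rangle\le-2c_2\theta^2,\qquad c_2>0 .
$$
Lemmas 4.2 and 5.1 do not use the sign of $\operatorname{Im}\varepsilon$. So $\langle F(\varepsilon)e,\bar e\rangle$ is holomorphic for $|\varepsilon-1|<1/2$, and it is $O(\theta^2)$ there by (5.6). By Cauchy's estimate,
$$
\operatorname{Re}\langle F(\varepsilon)e,\bar e\rangle\le-c_2\theta^2 \tag{6.6}
$$
on a fixed neighbourhood of $\varepsilon=1$.

(a) Take $f=-ie/\rho$, so that $E=e$. By (5.6), $G\bar e=\varrho\,\bar e$ with $|\varrho|\simeq\rho$, and in (5.4) we have $b=M^{-1}(M+1-\varepsilon)Fe-S\Psi r_h$. Using (5.2), (5.5) and (6.6),
$$
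|\langle y,\bar e\rangle|=|\varrho|\,|\langle b-Fy,\bar e\rangle|\gtrsim\rho\theta^2\big(c_2-C\kappa-C\omega^{-1/2}\big).
$$
This is $\gtrsim\rho\theta^2$ when $c'$ is small and $l$ is large. Finally, $\langle E-E_h,\bar e\rangle$ differs from $\langle y,\bar e\rangle$ by an integral over $\mathcal L$ of size $O(\theta(\theta+\rho\theta^2))=o(\rho\theta^2)$.

(b) Fix a large $l$, and let $j$ be the first index with $\omega_j=\omega$. Take $\varepsilon=1-c_2\theta^2$. By (5.6) and (6.6), $\langle A_he,\bar e\rangle\le-c_2\theta^2/2$. At this fixed frequency $\|F\|=O(h)$, while $A$ is negative definite on $\operatorname{span}\{e_1,\dots,e_{j-1}\}$ uniformly for small $h$. Hence $A_h$ is negative definite on $\operatorname{span}\{e_1,\dots,e_{j-1},e\}$ for small $h$. By (5.7), $\omega_{j,h}^2<(1-c_2\theta^2)\omega_j^2$. ∎

## 7. Conclusions

Theorem 5.2 gives frequency-explicit stability and convergence for domain approximations whose normals do not converge. Corollary 5.3 and Theorem 6.1 show that the comparison between geometric error and pollution depends on the wall. For $\rho\simeq\omega$, the pollution threshold $h\simeq\omega^{-3/2}$ lies strictly between $\omega^{-4/3}$, which controls the staircase terms for a convex obstacle, and $\omega^{-5/3}$, which the interior of a ball requires.

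We have not shown that the exponent $\beta=1/3$ is optimal, and the lower bounds are proved for the ball only. Boundaries with edges, material interfaces and anisotropic perfectly matched layers are not covered.

## Appendix A. Technical results concerning staircase elements

*Proof of Lemma 3.3.* Consider the cubes within distance $O(h)$ of $\Gamma$. To each, attach a box $B_K\subset\overline D$ in collar coordinates, of size $O(h)$ and resting on $\Gamma$, that contains $K\cap D$ and the curves of the edges of $K$. These boxes have bounded overlap. The scaled Sobolev embedding gives
$$
\sum_Kh^3\operatorname*{osc}_{B_K}(Ju)^2\lesssim\alpha^2\|u\|_{3,\omega}^2,\qquad\text{hence}\qquad\sum_Kh^3\sup_{B_K}|Ju|^2\lesssim[u]^2. \tag{A.1}
$$
Each curve has length $O(h)$, and the four curves of a face bound a surface of area $O(h^2)$ in $B_K$. By Stokes' theorem, $\|J\Pi u\|_K\lesssim h^{3/2}\sup_{B_K}|Ju|$. This proves the bounds on $\mathcal L$. It also bounds the layer contribution to $d(v,v')$, which is $\lesssim\|Jv\|_{\mathcal L}\|Jv'\|_{\mathcal L}$.

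On interior cubes, $\Pi u=Iu$. Let $U$ be either $u$ or $\omega^{-1}\operatorname{curl}u$. The corresponding part $U_h$ of $JIu$ is its Nédélec or Raviart–Thomas interpolant. Both interpolants are bounded on $H^2(K)$, reproduce constants, and map affine fields to affine fields with the same mean. The Bramble–Hilbert lemma gives, with sums over interior cubes and $j\le2$,
$$
\sum_K\|U-U_h\|_K^2\lesssim\alpha^2\|U\|_{2,\omega}^2,\qquad\sum_K|U_h|_{H^j(K)}^2\lesssim\omega^{2j}\|U\|_{2,\omega}^2, \tag{A.2}
$$
$$
\sum_K\big|Q_K(|U_h|^2)-\|U\|_K^2\big|\lesssim\alpha^2\|U\|_{2,\omega}^2. \tag{A.3}
$$
The rule $Q_K$ is exact on trilinear functions. For trilinear $p,p'$ and $a\in\{\varepsilon,\mu^{-1}\}$, it follows that
$$
\Big|Q_K(app')-\int_Kapp'\Big|\lesssim\min\Big\{h\|p\|_{H^1(K)}\|p'\|_K,\ \ h^2\!\!\sum_{i+j\le2}|p|_{H^i(K)}|p'|_{H^j(K)}\Big\}. \tag{A.4}
$$
Together, (A.2) and (A.4) bound all interior contributions. ∎

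*Proof of Lemma 3.4.* Let $g:=\Psi^{-1}P\Psi v$, extended by zero. The field $v-g$ is curl-free in $\mathbb R^3$. So $v=g+\nabla\varphi$, with $\varphi$ locally constant outside $D^+$.

On the patch $\Omega_z$ of eight cubes around a node $z$, exactness of the discrete complex and scaling give a piecewise trilinear $p_z$ with $\|v-\nabla p_z\|_{\Omega_z}\lesssim h\|\operatorname{curl}v\|_{\Omega_z}$. Normalize it so that $\varphi-p_z$ has mean zero. Then
$$
\|\varphi-p_z\|_{\Omega_z}\lesssim hm_z,\qquad m_z:=\|g\|_{\Omega_z}+h\|\operatorname{curl}v\|_{\Omega_z}.
$$
In particular, $\|p_z-p_{z'}\|_K\lesssim h(m_z+m_{z'})$ for vertices $z,z'$ of $K$. Let $p$ have the nodal values $p_z(z)$. Inverse estimates give
$$
\|v-\nabla p\|\lesssim\|g\|+h\|\operatorname{curl}v\| .
$$
Moreover, $p(z)=\varphi(z)$ whenever $\Omega_z$ lies outside $D^+$.

By Assumption 3.1, each conducting node $z$ is joined by boundedly many conducting edges to a node $z^*$ whose patch lies outside $D^+$. Define $\hat p(z):=p(z^*)$ at conducting nodes, and $\hat p:=p$ at the others. For the two endpoints of a conducting edge, the nodes $z^*$ are within $O(h)$ of each other, so they lie in the same component of $\mathbb R^3\setminus D^+$. Therefore $\nabla\hat p\in Z_h$. The difference $\hat p(z)-p(z)$ is the line integral of $\nabla p-v$ along the path from $z$ to $z^*$. These paths have bounded overlap, so $\|\nabla(\hat p-p)\|\lesssim\|v-\nabla p\|$. ∎

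## Appendix B. Proof of Proposition 4.1

We start with scalar estimates. Let $\varphi\in H^2(D)$ be supported in the collar of one component of $\Gamma$. For $z\in\mathbb C$, set
$$
\mathcal D_z:=\omega^{-2}\|(\Delta+z)\varphi\|+\omega^{-3/2}\|\partial_n\varphi\|_\Gamma .
$$

**Lemma B.1.**

(a) *For any $z$ and $\omega^{-2/3}\le s\le1$, one has $\|\varphi\|_\Gamma^2\lesssim\omega s^{1/2}(\|\varphi\|_{2,\omega}^2+s^{-2}\mathcal D_z^2)$.*

(b) *If $\operatorname{Im}z\simeq|z|\simeq\omega^2$, then $\|\varphi\|_\Gamma^2\lesssim\omega\mathcal D_z^2$.*

(c) *If the component is convex and $z=\omega^2(1+is)$ with $0<s\le1$, then $\|\varphi\|_\Gamma^2\lesssim\omega^{4/3}s^{-1}\mathcal D_z^2$.*

*Proof.* (a) For $y\in H^2(0,\ell)$, we claim that, uniformly in $\zeta\in\mathbb C$,
$$
|y(0)|^2\lesssim\ell^{-1}\|y\|_{(0,\ell)}^2+\ell^3\|y''+\zeta^2y\|_{(0,\ell)}^2+\ell^2|y'(0)|^2. \tag{B.1}
$$
We may take $\ell=1$ and $\operatorname{Im}\zeta\ge0$. Extend $y$ evenly. Then $y''+\zeta^2y$ is a finite measure on $(-1,1)$, with an atom $2y'(0)$ at the origin. Convolve it with $e^{i\zeta|t|}/(2i\zeta)$ if $|\zeta|\ge1$, and with $\sin(\zeta|t|)/(2\zeta)$ otherwise. These fundamental solutions are uniformly bounded on $[-2,2]$. The result differs from $y$ by a multiple of $\cos\zeta t$. As $\int_0^1|\cos\zeta t|^2\ge\int_0^1\cos^2(t\operatorname{Re}\zeta)\ge1/4$, (B.1) follows.

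In collar coordinates, $\Delta-\partial_t^2-\Delta_\Gamma$ is a first-order operator plus $t$ times a second-order one. Hence
$$
\partial_t^2\varphi+(\Delta_\Gamma+z)\varphi=g_1+tg_2,\qquad\|g_1\|\lesssim\omega^2\mathcal D_z+\omega\|\varphi\|_{1,\omega},\quad\|g_2\|\lesssim\omega^2\|\varphi\|_{2,\omega}. \tag{B.2}
$$
Expand in eigenfunctions of $\Delta_\Gamma$, apply (B.1) to each coefficient, and sum:
$$
\|\varphi\|_\Gamma^2\lesssim(\ell^{-1}+\ell^3\omega^2+\ell^5\omega^4)\|\varphi\|_{2,\omega}^2+(\ell^3\omega^4+\ell^2\omega^3)\mathcal D_z^2 .
$$
Now take $\ell=\omega^{-1}s^{-1/2}\in[\omega^{-1},\omega^{-2/3}]$.

(b) Put $m^2:=\|\nabla\varphi\|^2+\omega^2\|\varphi\|^2$, so that $\omega\|\varphi\|_\Gamma^2\lesssim m^2$. The real and imaginary parts of Green's identity give $m^2\lesssim\omega\mathcal D_z\,m$.

(c) We use the following theorem of Baskin, Spence and Wunsch [4, Thm. 1.5], which rests on [13]. Outside a smooth obstacle with strictly positive curvature, the outgoing Helmholtz solution $v$ with wavenumber $k\ge1$ and Neumann datum $g$ satisfies $\|v\|_\Gamma\lesssim k^{-2/3}\|g\|_\Gamma$.

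Let $\|g\|_\Gamma=1$. Let $v\in H^1$ solve $(\Delta+z)v=0$ in the whole exterior of the obstacle, with $\partial_nv=g$. The spectral theorem for the Neumann Laplacian provides a positive measure $\nu$, with $\int(1+\lambda)^{-1}\mathrm d\nu\lesssim1$, such that
$$
\int_\Gamma v\bar g=\int_0^\infty\frac{\mathrm d\nu(\lambda)}{\lambda-z},\qquad\|v\|^2=\int_0^\infty\frac{\mathrm d\nu(\lambda)}{|\lambda-z|^2}.
$$
By the limiting absorption principle and the quoted bound, $\nu$ has a density $O(\lambda^{-1/3})$ for $\lambda\ge1$. Hence $\|v\|^2\lesssim\omega^{-8/3}s^{-1}$. Green's identity and the elementary trace inequality then give $\|v\|_\Gamma^2\lesssim\omega\|v\|^2+\omega^{-2}\lesssim\omega^{-5/3}s^{-1}$. Finally,
$$
\Big|\int_\Gamma\varphi g\Big|\le\|v\|\,\|(\Delta+z)\varphi\|+\|v\|_\Gamma\|\partial_n\varphi\|_\Gamma\lesssim\omega^{2/3}s^{-1/2}\mathcal D_z .\qquad∎
$$

*Proof of Proposition 4.1.* Write $Ju=(u,w)$. On the collar the materials are locally constant, and (2.2) gives $\|(\Delta+\omega^2\varepsilon\mu)Ju\|\lesssim\omega^2\|f\|_{2,\omega}$ there.

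Only $u\cdot n$ and $w\times n$ have nonzero traces. Let $\varphi$ be $u\cdot n$ or a Cartesian component of $w\times n$, multiplied by a fixed cutoff. On $\Gamma$, (2.2) gives $\operatorname{div}u=-\varepsilon^{-1}\operatorname{div}f$ and $\operatorname{curl}w\times n=\omega\mu f\times n$. Together with $u\times n=0$ and $w\cdot n=0$, these imply
$$
|\partial_n\varphi|\lesssim|Ju|+|\nabla f|+\omega|f|\quad\text{on }\Gamma .
$$
By (2.3) and the elementary trace inequality,
$$
\|\varphi\|_{2,\omega}\lesssim\|u\|+\|f\|_{2,\omega},\qquad\mathcal D_{\omega^2\varepsilon\mu}\lesssim\omega^{-1}\|u\|+\|f\|_{2,\omega}. \tag{B.3}
$$

Lemma B.1(a) now gives (4.1). For $\beta=2/3$, (4.2) follows from (4.1) with $\max(s,\omega^{-2/3})$ in place of $s$. For $\beta=1/3$, use Lemma B.1(b) on absorbing components. On convex ones, $z=\omega^2(1+is)$ satisfies $\mathcal D_z\lesssim s\|u\|+\|f\|_{2,\omega}$, and Lemma B.1(c) applies. ∎

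## Appendix C. Proof of Proposition 2.5

If the claim fails, there are solutions with $\omega\to\infty$, $\|u\|=1$ and $\|f\|_{2,\omega}=o(\omega^{-1})$. By (2.3), $\|u\|_{2,\omega}=O(1)$. The imaginary part of $\Phi(u,\bar u)$ gives $\int\eta|u|^2=o(\omega^{-1})$. By (2.2) and $|\nabla\eta|^2\lesssim\eta$, the field $H:=(\Delta+\omega^2)u$ satisfies
$$
|H|\lesssim\omega^2\eta|u|+\eta^{1/2}|\nabla u|+H_0,\qquad\|H_0\|=o(\omega).
$$
Testing with $\eta\bar u$ times a cutoff gives $\int\eta|\nabla u|^2=o(\omega)$ on compact subsets of $B$. On such sets, therefore, $\int|H|(|u|+|\nabla u|)=o(\omega^2)$.

On $\partial O$, write $u=gn$. By (4.2) and (B.3), $\|g\|_{\partial O}^2=O(\omega^{1/3})$ and $\|\partial_n(u\cdot n)\|_{\partial O}^2=O(\omega)$. Fix $0\le\chi\in C_c^\infty(B)$ equal to $1$ near $\{\eta=0\}\cap\overline D$. Testing with $\chi\bar u$ gives $\int\chi|\nabla u|^2=\omega^2(1+o(1))$.

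Now let $t:=\operatorname{dist}(\cdot,O)$ and $X:=\chi(1+t)\nabla t$. By strict convexity, the symmetric part of $\mathrm dX$ is at least $c\chi-C\eta$. The Rellich identity with multiplier $X\cdot\nabla\bar u+\frac12(\operatorname{div}X)\bar u$ yields
$$
c\,\omega^2\le\int_{\partial O}\big(|\nabla_\Gamma g|^2-\omega^2|g|^2\big)+o(\omega^2). \tag{C.1}
$$

Expand $g$ in eigenfunctions of $-\Delta_\Gamma$, with eigenvalues $\lambda_i$. Those with $\lambda_i-\omega^2\le\omega^{3/2}$ contribute at most $O(\omega^{11/6})$ to (C.1). For the others, put $m_i^2:=\lambda_i-\omega^2$. Apply (B.2) with $z=\omega^2$ to the cut-off normal component $\varphi$ of $u$. Its $i$-th coefficient satisfies
$$
m_i\varphi_i(0)=-\varphi_i'(0)-\int_0^\infty e^{-m_it}(g_{1,i}+tg_{2,i})\,\mathrm dt .
$$
Since $m_i\ge\omega^{3/4}$, $\|g_1\|=O(\omega)$ and $\|g_2\|=O(\omega^2)$, we get
$$
\sum_im_i^2|\varphi_i(0)|^2=O\big(\omega+\omega^{5/4}+\omega^{7/4}\big).
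$$
The right-hand side of (C.1) is therefore at most $o(\omega^2)$, a contradiction. ∎
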